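\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathbb S^N}
\newcommand{\Ps}{\mathscr P^s}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Fractional $Q$-curvature on the sphere and solutions\\ with a prescribed number of nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fractional Yamabe equation of order $2s$ on $\SN$ has an $[O(m)\times O(n)]$-invariant solution with exactly $\ell$ nodal domains, for every $\ell\in\mathbb N$, every $s\in[1/2,1)$, and all $m,n\geq2$ with $m+n=N+1$. The same holds for every integer $s<N/2$. This solves a problem of Chang-Lara, Fernández, and Saldaña in the whole range of their partition theorem, and answers the corresponding question of Clapp, Fernández, and Saldaña for polyharmonic operators. The main step is to show that a nontrivial invariant solution never vanishes together with its gradient. In the nonlocal case, this follows from a Pohozaev-type inequality whose multiplier has a pole on the nodal set. We also show that the invariant solutions with a given number of nodal domains form a compact set.

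\medskip
\noindent\textbf{Mathematics Subject Classification:} 35B05, 35R11 (primary), 35B33, 35B45, 58J40, 58J70 (secondary).

\medskip
\noindent\textbf{Keywords:} Conformal fractional Laplacian, fractional Yamabe problem, nodal solutions, Pohozaev identity, Leray--Schauder degree.
\end{abstract}

\section{Introduction}

\paragraph{The fractional Yamabe equation.}
Let $N\geq3$ and $s\in(0,N/2)$. The conformal fractional Laplacian $\Ps$ of the round sphere $\SN$ is the operator that multiplies the spherical harmonics of degree $j$ by $\Gamma(j+\frac N2+s)/\Gamma(j+\frac N2-s)$. It is the conformal Laplacian if $s=1$, the Paneitz operator if $s=2$, and it is nonlocal if $s\notin\mathbb N$. Conformal metrics of constant fractional $Q$-curvature correspond to positive solutions of
\begin{equation}\label{Y}
\Ps u=|u|^{2^*_s-2}u\quad\text{on }\SN,\qquad u\in H^s(\SN),\qquad 2^*_s:=\frac{2N}{N-2s}.
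\end{equation}
These are all known. Here we are interested in the solutions that change sign. Fix
\[
G:=O(m)\times O(n),\qquad m,n\geq2,\qquad m+n=N+1.
\]
We write the points of $\SN$ as $(x,y)\in\R^m\times\R^n$, with $|x|=\cos\theta$ and $|y|=\sin\theta$, and we identify a $G$-invariant function with a function of $\theta\in[0,\pi/2]$. The endpoints correspond to the singular orbits $\mathbb S^{m-1}\times\{0\}$ and $\{0\}\times\mathbb S^{n-1}$.

Ding \cite{Ding} used this group to find infinitely many sign-changing solutions of \eqref{Y} for $s=1$. His result was extended to $s\in\mathbb N$ by Bartsch, Schneider, and Weth \cite{BSW}, and to fractional orders by Abreu, Barbosa, and Cruz Ramirez \cite{ABR}. See \cite{GM} for a different construction, and \cite{JP,F26} for recent multiplicity results for higher-order equations on manifolds with symmetries. These results do not prescribe the number of \emph{nodal domains}, that is, of connected components of $\{u\neq0\}$.

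\paragraph{The nodal problem.}
For $s=1$, Fernández and Petean \cite{FP} constructed invariant solutions with exactly $\ell$ nodal domains by a double shooting method. Clapp, Saldaña, and Szulkin \cite{CSS} obtained such solutions by gluing the ground states of the pieces of an optimal partition. Optimal partitions were later shown to exist for $s\in\mathbb N$ by Clapp, Fernández, and Saldaña \cite{CFS21}, and for $s\in(1/2,1)$ by Chang-Lara, Fernández, and Saldaña \cite{CFS25}. The gluing argument does not carry over: for $s<1$ and $\ell=2$, the glued function is not a solution \cite[Remark 7.4]{CFS25}. Both papers leave open the existence of solutions with a prescribed number of nodal domains. We prove it under the assumption that
\begin{equation}\label{H}
s\in[\tfrac12,1)\qquad\text{or}\qquad s\in\mathbb N,\ \ s<\tfrac N2.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{H}. For every $\ell\in\mathbb N$, the set $\mathcal S_\ell$ of $G$-invariant solutions of \eqref{Y} with exactly $\ell$ nodal domains is nonempty. Moreover,
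\begin{itemize}
\item[$(i)$] the zero set of any $u\in\mathcal S_\ell$ consists of $\ell-1$ orbits diffeomorphic to $\mathbb S^{m-1}\times\mathbb S^{n-1}$, on which $\nabla u\neq0$;
\item[$(ii)$] $\mathcal S_\ell$ is compact in $C^1(\SN)$, and every nontrivial $G$-invariant solution belongs to some $\mathcal S_\ell$;
\item[$(iii)$] a set of $G$-invariant solutions is bounded in $H^s(\SN)$ if and only if their numbers of nodal domains are bounded.
\end{itemize}
The same is true if $2^*_s$ is replaced in \eqref{Y} by any $p\in(2,2^*_s)$.
\end{theorem}

The stereographic projection gives a Euclidean counterpart.

\begin{theorem}\label{thm:RN}
Assume \eqref{H}. For every $\ell\in\mathbb N$, the equation $(-\Delta)^sv=|v|^{2_s^*-2}v$ in $\R^N$ has a finite energy solution $v\in C^1(\R^N)$ with exactly $\ell$ nodal domains. Its zero set consists of $\ell-1$ hypersurfaces diffeomorphic to $\mathbb S^{m-1}\times\mathbb S^{n-1}$, on which $\nabla v\neq0$, and $|z|^{N-2s}v(z)$ has a nonzero limit as $|z|\to\infty$.
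\end{theorem}

Exact nodal counts are scarce for nonlocal equations. Courant's argument, applied to the extension of Caffarelli and Silvestre \cite{CS}, loses a factor of two \cite{BK}. Frank, Lenzmann, and Silvestre \cite{FLS} obtained the exact count for second radial eigenfunctions, and Cora and Iacopetti \cite{CI} studied the nodal set of least energy radial sign-changing solutions of the fractional Brezis--Nirenberg problem. Even for the Dirichlet eigenfunctions of an interval, the count for all $\ell$ was only recently established by Zhang \cite{Zhang}, by means of a representation formula for that linear problem.

\paragraph{A proof via continuation.}
We deform \eqref{Y} into a linear equation through the family
\begin{equation}\label{E}
\Ps u=\lambda|u|^{p-2}u,\qquad u\in H^s(\SN)^G,\qquad\lambda>0,\qquad p\in[2,2^*_s],
\end{equation}
where the superscript $G$ denotes the subspace of invariant functions. For $p=2$, the solutions are Jacobi polynomials in $\cos2\theta$, and their zeros are known. As in the work of Rabinowitz \cite{Rab} on ordinary differential equations, the Leray--Schauder degree carries this information to $p=2^*_s$, provided that zeros are neither created nor lost and that the solutions stay bounded. The first requirement is the heart of the matter, since a nonlocal equation has no Cauchy problem.

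\begin{theorem}\label{thm:simple}
Assume \eqref{H} and let $u$ solve \eqref{E}. Then $u\in C^1(\SN)$. If $u$ and $\nabla u$ vanish at the same point, then $u\equiv0$.
\end{theorem}

The gradient of an invariant function vanishes on the singular orbits, so a nontrivial solution has no zeros there. The second requirement is met by the following estimate.

\begin{proposition}\label{prop:bound}
Assume \eqref{H} and let $\ell\in\mathbb N$. There is $C>0$, independent of $\lambda$ and $p$, such that $\|u\|_{H^s}\leq C\|u\|_{L^2}$ for every solution of \eqref{E} with at most $\ell-1$ zeros in $[0,\pi/2]$.
\end{proposition}

\paragraph{A multiplier with a pole.}
The idea behind Theorem \ref{thm:simple} can be seen in a flat model. Let $u$ be a periodic solution of $(-\Delta)^{1/2}u=|u|^{p-2}u$ in $\R$ with $u(0)=0$. Testing the equation with $u'(z)/z$ leads to
\[
u'(0)^2=\frac2{\pi p}\int_\R\frac{|u(z)|^p}{z^2}\,dz .
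\]
This comes from the conservation law for the harmonic extension that underlies the Hamiltonian identities and Modica-type estimates of Cabré and Solà-Morales \cite{CSM} and Cabré and Sire \cite{CaSi}; see also the monotonicity formula in \cite{FLS}. On the sphere there is no translation invariance, the operator has a positive term of order zero, and the volume of the orbits is not monotone. We deal with this by building the multiplier out of the Riesz and Poisson potentials of the two singular orbits. The conservation law then becomes an inequality, as long as a certain Jacobian is positive. We prove this in Proposition \ref{prop:pair}. The nonlinear term has the right sign for all $p\leq 2^*_s$, by Hölder's inequality.

\medskip

Our method does not cover $s\in(0,1/2)$ (see Remark \ref{rem}) or noninteger $s>1$, and these cases remain open. We also do not know whether $\mathcal S_\ell$ reduces to a single pair $\pm u$ for $\ell\geq 2$.

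\medskip

Section \ref{sec:pre} collects the properties of $\Ps$ that we need. In Section \ref{sec:pair} we study the potentials of the singular orbits. Theorem \ref{thm:simple} is proved in Section \ref{sec:simple}, Proposition \ref{prop:bound} in Section \ref{sec:bound}, and Theorems \ref{thm:main} and \ref{thm:RN} in Section \ref{sec:exist}. An appendix contains the proof of a lemma on hypergeometric functions.

\section{Fractional Laplacians and symmetries}\label{sec:pre}

We assume \eqref{H} throughout. We write $|\cdot|_q$ for the norm of $L^q(\SN)$ and $(\cdot,\cdot)$ for the product of $L^2(\SN)$. The following facts are known.
\begin{itemize}
\item[(P1)] $\Ps$ is a positive self-adjoint pseudodifferential operator with principal symbol $|\eta|^{2s}$ \cite{GZ}. Thus $\|u\|:=(\Ps u,u)^{1/2}$ is an equivalent norm on $H^s(\SN)$, and $K:=(\Ps)^{-1}$ gains $2s$ derivatives in the scale of Bessel potential spaces $W^{k,q}$, $1<q<\infty$ \cite{Taylor}.
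\item[(P2)] $Kg(z)=C_{N,s}\int_{\SN}(1-z\cdot\zeta)^{s-N/2}g(\zeta)\,d\zeta$, with $C_{N,s}>0$. If $s\in\mathbb N$, then $\Ps=\prod_{j=1}^s(-\Delta+c_j)$, where $c_j=(\frac N2-j)(\frac N2+j-1)>0$; see \cite{Beckner}.
\item[(P3)] The embedding $H^s(\SN)^G\hookrightarrow L^{2^*_s}(\SN)$ is compact; see \cite{ABR} and \cite[Lemma 6.2]{CFS25} for $s<1$, and \cite[Lemma 3.2]{BSW} for $s\in\mathbb N$.
\item[(P4)] $L^2(\SN)^G$ has an orthonormal basis $(\phi_i)_{i\geq0}$, where $\phi_i$ is a spherical harmonic of degree $2i$ and a Jacobi polynomial of degree $i$ in $\cos2\theta$ \cite[Proposition 1.6]{CFS25}. Hence $\Ps\phi_i=\Lambda_i\phi_i$ with $0<\Lambda_0<\Lambda_1<\cdots$, and $\phi_i$ has exactly $i$ zeros, which are simple and lie in $(0,\pi/2)$. We take $\phi_i>0$ at $\theta=0$.
\end{itemize}

\begin{lemma}\label{lem:reg}
Every solution of \eqref{E} lies in $W^{1+2s,q}(\SN)$ for all $q\in(1,\infty)$, and $u,\Ps u\in C^1(\SN)$. A family of solutions for which $\lambda$ and $\|u\|$ are bounded is relatively compact in $C^1(\SN)$.
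\end{lemma}

\begin{proof}
We use the splitting of Brezis and Kato \cite{BrK}. Fix $q\geq2^*_s$. For $L\geq1$, let $W:=\lambda|u|^{p-2}1_{\{|u|>L\}}$. By (P3), $|W|_{N/2s}\to0$ as $L\to\infty$, uniformly in the family. By (P2) and the Hardy--Littlewood--Sobolev inequality, we may fix $L$ so that $w\mapsto K(Ww)$ has norm at most $1/2$ on $L^{2^*_s}$ and on $L^q$. Since $u-K(Wu)$ is bounded in $L^\infty$, the Neumann series shows that $u$ is bounded in $L^q$. Hence $\Ps u$ is bounded in every $L^q$, and $u$ in every $W^{2s,q}\subset W^{1,q}$. Then $\Ps u=\lambda|u|^{p-2}u$ is bounded in every $W^{1,q}$, and $u$ in every $W^{1+2s,q}$. The claims follow.
\end{proof}

\subsection{The extension to a hemisphere}

Let $s\in[1/2,1)$ and set
\[
\mu:=\tfrac N2-s,\qquad\nu:=\tfrac N2+s,\qquad\text{so that}\quad \nu/\mu=2^*_s-1 .
\]
We use the extension of \cite{CS} on the hemisphere $\mathbb S^{N+1}_+=\{(\xi,t)\in\R^{N+1}\times(0,1]:|\xi|^2+t^2=1\}$, whose equator is $\SN$. We write $t=\sin\tau$. For a finite measure $\mathfrak m$ on $\SN$, let
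\[
I_\gamma\mathfrak m(\xi,t):=\int_{\SN}(1-\xi\cdot\zeta)^{-\gamma}\,d\mathfrak m(\zeta),\qquad\text{and note that}\quad 2(1-\xi\cdot\zeta)=|(\xi,t)-(\zeta,0)|^2 .
\]
Both $I_\mu\mathfrak m$ and $t^{2s}I_\nu\mathfrak m$ solve
\begin{equation}\label{ext}
\mathcal LW:=t^{2s-1}\dv(t^{1-2s}\nabla W)=\mu(\mu+1)W\quad\text{in }\mathbb S^{N+1}_+ .
\end{equation}
Indeed, if $w$ is a function of $z=\xi\cdot\zeta$, then
\[
\mathcal Lw=(1-z^2)w''-2(\mu+1)zw',\qquad t^{-2s}\mathcal L(t^{2s}w)=(1-z^2)w''-2(\nu+1)zw'-2s(N+1)w,
\]
and it suffices to take $w=(1-z)^{-\mu}$ and $w=(1-z)^{-\nu}$, respectively.

\begin{lemma}\label{lem:ext}
Let $g\in C^1(\SN)$, $u:=Kg$, and $U:=C_{N,s}I_\mu g$.
\begin{itemize}
\item[$(i)$] For every infinitesimal rotation $\Omega$ of $\R^{N+1}$, the functions $U$ and $\Omega U$ are of class $C^{0,1/2}$ up to the equator, with boundary values $u$ and $\Omega u$.
\item[$(ii)$] $t^{1-2s}U_\tau$ is continuous up to the equator, with boundary value $-d_0g$, where $d_0=d_0(N,s)>0$.
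\end{itemize}
\end{lemma}

\begin{proof}
We have $\Omega U=C_{N,s}I_\mu(\Omega g)$. Since $2s\geq1$, the potential of a bounded density on $\SN$ with kernel $|(\xi,t)-(\zeta,0)|^{2s-N}$ is Hölder continuous with any exponent less than one. Together with (P2), this gives $(i)$. Next,
\[
t^{1-2s}U_\tau=-t^{1-2s}\tan\tau\ \xi\cdot\nabla_\xi U=-\frac{\mu C_{N,s}}{\cos\tau}\,t^{2-2s}\,(I_{\mu+1}g-I_\mu g).
\]
The function $I_\mu g$ is bounded, and $t^{2-2s}|(\xi,t)-(\zeta,0)|^{-N-(2-2s)}$ is a positive multiple of an approximate identity as $t\to0$. This gives $(ii)$.
\end{proof}

\section{Potentials of the singular orbits}\label{sec:pair}

In this section, $s\in[1/2,1)$. Write $\xi=(x,y)$. The orbit space of the closed hemisphere is the octant $\cQ\subset\mathbb S^2$ formed by the points
\[
(|x|,|y|,t)=(\cos\tau\cos\theta,\ \cos\tau\sin\theta,\ \sin\tau).
\]
We also use the coordinates
\[
a:=|x|^2,\qquad b:=|y|^2,\qquad\text{and we set}\quad c:=t^2=1-a-b .
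\]
The pairs $(\theta,\tau)$ and $(a,b)$ define the same orientation of $\cQ$. If $\mathfrak m$ is the invariant probability measure on $\{0\}\times\mathbb S^{n-1}$, then $I_\gamma\mathfrak m$ equals
\begin{equation}\label{Fgamma}
F_\gamma(b):=\fint_{\mathbb S^{n-1}}(1-\sqrt b\,\zeta_1)^{-\gamma}\,d\zeta={}_2F_1\big(\tfrac\gamma2,\tfrac{\gamma+1}2;\tfrac n2;b\big).
\end{equation}
On $[0,1)$ we define
\begin{gather*}
F:=F_\mu,\qquad E:=F_\nu,\qquad f:=(1-b)\frac{F'}F>0,\qquad e:=(1-b)\frac{E'}E>0,\\
k:=\tfrac{n-2s}4(1-b)+b\big(f-\tfrac{m-2s}4\big),\qquad\tilde k:=\tfrac{n+2s}4(1-b)+b\big(e-\tfrac{m+2s}4\big).
\end{gather*}
A subscript $*$ means that $m$ and $n$ are interchanged; the functions $F_*,E_*,f_*,e_*,k_*$ are evaluated at $a$. Given $\kappa,\kappa'\geq0$, let
\begin{equation}\label{pair}
\Phi:=F+\kappa F_*,\qquad\Psi:=E-\kappa'E_*,\qquad Y:=t^{2s}\frac\Psi\Phi,\qquad\rho:=|x|^{m-1}|y|^{n-1}t^{1-2s}\Phi^2 .
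\end{equation}
Then $\Phi$ and $t^{2s}\Psi$ solve \eqref{ext}. We write $\{v,w\}:=ab\,(v_aw_b-v_bw_a)$. The goal of this section is the following result.

\begin{proposition}\label{prop:pair}
Let $b_0\in[0,1)$ and $a_0:=1-b_0$. If $b_0=0$, take $\kappa=\kappa'=0$. Otherwise, take
\[
\kappa:=\frac{F(b_0)k(b_0)}{F_*(a_0)k_*(a_0)}>0,\qquad\kappa':=\frac{E(b_0)}{E_*(a_0)}>0 .
\]
\begin{itemize}
\item[$(i)$] For $p\in[2,2^*_s]$, the restriction of $\Psi/\Phi^{p-1}$ to the equator $a=1-b$ has positive derivative with respect to $b\in(0,1)$.
\item[$(ii)$] For every $c_0>0$ there is $C>0$ such that $\{\log\rho,Y\}\geq C^{-1}(a+b)$ in $\{c\geq c_0\}$.
\end{itemize}
\end{proposition}

\subsection{One-dimensional estimates}

The first lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:ric}
Let $f_1:=\frac m2-s$, $e_1:=\frac m2+s$, and $f_0:=f(0)$. Then $f_0=f_1+\frac{(m-n-2s)^2-1}{8n}$ and
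\begin{equation}\label{ric}
b(1-b)f'=\tfrac n2(1-b)(f_0-f)+bf(f_1-f).
\end{equation}
Moreover,
\begin{itemize}
\item[$(i)$] $f$ and $e$ are monotone, they tend to $f_1$ and $e_1$ as $b\to1$, $f\geq f_1-\frac1{16}$, and $e\geq e_1-\frac1{16}$;
\item[$(ii)$] $e>f+s$ in $[0,1)$;
\item[$(iii)$] $e>(2^*_s-1)f$ in $(0,1)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:k}
The functions $k$ and $\tilde k$ are positive in $[0,1)$, and the following hold.
\begin{itemize}
\item[$(i)$] The function $b^{\frac{n-2s}4}(1-b)^{\frac{m-2s}4}Fk$ is increasing.
\item[$(ii)$] The function $\Theta:=\frac{Fk}{b(1-b)}$ satisfies
\[
\Theta(b)\geq\Big(1-\frac{e(b)}s\cdot\frac{\bar b-b}{1-b}\Big)\Theta(\bar b)\qquad\text{for }0<b<\bar b<1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $f_0\geq f_1$, then $f\geq f_1$. If $f_0<f_1$, then $m>n+2s-1$, so $m\geq3$ and $f_1>1/2$. In both cases, Lemma \ref{lem:ric}$(i)$ gives $f\geq\frac78f_1$. Likewise, $e\geq\frac78e_1$. Therefore $k,\tilde k>0$ and
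\begin{equation}\label{l}
l:=\frac kb=f-\frac{f_1}2+\frac{n-2s}4\cdot\frac{1-b}b\qquad\text{satisfies}\qquad l\geq\tfrac37f,\qquad l'\leq f'.
\end{equation}

$(i)$ Let $w:=k-bf=\frac{n-2s}4(1-b)-\frac{m-2s}4b$. The logarithmic derivative of the function in $(i)$, multiplied by $b(1-b)k$, is $k^2+b(1-b)k'$. By \eqref{ric} and the identity $\frac n2f_0=\frac14\mu(\mu+1)$,
\[
k^2+b(1-b)k'=w^2+b(1-b)\Big[(1-s)f+\frac{\mu(\mu-1)+2s-1}4\Big].
\]
This is positive. Indeed, if $\mu<1$, then $\mu(\mu-1)\geq\mu-1\geq\frac12-s$, because $N\geq3$.

$(ii)$ Let $\gamma:=e(b)/s>1$. We claim that, for all $z\in[b,1)$,
\begin{equation}\label{claim}
(1-z)\frac{\Theta'(z)}{\Theta(z)}=f(z)+1+(1-z)\frac{l'(z)}{l(z)}\leq\gamma .
\end{equation}
If $f_0\geq f_1$, then $f$ and $l$ are nonincreasing, and $f(b)+1\leq(f(b)+s)/s\leq\gamma$ by Lemma \ref{lem:ric}$(ii)$. If $f_0<f_1$, then $f_0\leq f\leq f_1$, and \eqref{ric} gives $(1-z)f'\leq f(f_1-f)\leq f/16$. By \eqref{l}, the expression in \eqref{claim} is then at most
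\[
f_1+1+\tfrac7{48}\leq\tfrac m2+\tfrac12+\tfrac7{48}<\tfrac m2+\tfrac{15}{16}\leq\tfrac1s\big(e_1-\tfrac1{16}\big)\leq\gamma .
\]
This proves \eqref{claim}. Integrating, we get $\Theta(b)\geq\big(1-\frac{\bar b-b}{1-b}\big)^\gamma\Theta(\bar b)$, and Bernoulli's inequality concludes the proof.
\end{proof}

\subsection{The sign of the Jacobian}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
$(i)$ Write $E/\Phi^{p-1}=(E/F^{p-1})(F/\Phi)^{p-1}$. The first factor has positive derivative by Lemma \ref{lem:ric}$(iii)$, and the second one is nondecreasing in $b$ along the equator. By symmetry, $\kappa'E_*/\Phi^{p-1}$ is nonincreasing in $b$.

$(ii)$ By continuity, we may assume that $a,b>0$. Set
\[
\alpha:=\tfrac{m-1}4,\qquad\beta:=\tfrac{n-1}4,\qquad\eps:=\tfrac{2s-1}4\geq0,\qquad\delta:=\tfrac{2s+1}4=s-\eps,\qquad R:=\tfrac12\log\rho .
\]
Then $\sqrt\rho=a^\alpha b^\beta c^{-\eps}\Phi$ and $\sqrt\rho\,Y=a^\alpha b^\beta c^\delta\Psi$. Hence
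\begin{equation}\label{jac}
\{R,Y\}=\frac{c^s}\Phi\,(EM+\kappa'E_*M_*),\qquad M:=\{R,\log(a^\alpha b^\beta c^\delta E)\},\quad M_*:=-\{R,\log(a^\alpha b^\beta c^\delta E_*)\}.
\end{equation}
Since $aR_a\geq\alpha$, $bR_b\geq\beta$, and $e,e_*\geq s$, we have
\begin{equation}\label{sum}
M+M_*=aR_a\,\frac{be}{1-b}+bR_b\,\frac{ae_*}{1-a}\geq\frac s4(a+b).
\end{equation}

\emph{Step 1: a formula for $M$.} We have $\Phi M=FA-\kappa F_*B$, where
\[
A:=\{\log(a^\alpha b^\beta c^{-\eps}F),\log(a^\alpha b^\beta c^\delta E)\},\qquad B:=-\{\log(a^\alpha b^\beta c^{-\eps}F_*),\log(a^\alpha b^\beta c^\delta E)\}.
\]
Let $j:=af_*/(1-a)$. Applying $(a\partial_a,b\partial_b)$ to the logarithms that contain $F$, $F_*$, and $E$ gives, respectively,
\[
\Big(\alpha+\frac{\eps a}c,\ \beta+\frac{\eps b}c+\frac{bf}{1-b}\Big),\qquad\Big(\alpha+\frac{\eps a}c+j,\ \beta+\frac{\eps b}c\Big),\qquad\Big(\alpha-\frac{\delta a}c,\ \beta-\frac{\delta b}c+\frac{be}{1-b}\Big).
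\]
Let $\vartheta:=c/(1-b)\in(0,1)$, so that $a=(1-\vartheta)(1-b)$. We expand the two determinants and use that
\begin{equation}\label{split}
s\alpha=\delta\,\tfrac{m-2s}4+\eps\,\tfrac{m+2s}4,\qquad s\beta=\delta\,\tfrac{n-2s}4+\eps\,\tfrac{n+2s}4 .
\end{equation}
The result is
\begin{align}
cA&=s(\beta a-\alpha b)+\vartheta\alpha b(e-f)+(1-\vartheta)b(\delta f+\eps e)
=\vartheta\alpha b\,(e-f-s)+(1-\vartheta)(\delta k+\eps\tilde k),\label{A}\\
\frac{cB}b&=s\alpha+\delta j-\vartheta e(\alpha+j)-s\beta\frac ab-\eps(1-\vartheta)e-\beta j\frac cb .\label{B}
\end{align}
By \eqref{A} and Lemmas \ref{lem:ric} and \ref{lem:k}, $A\geq C^{-1}(a+b)$ in $\{c\geq c_0\}$. This settles the case $b_0=0$, in which $M=A$. From now on, $b_0>0$.

\emph{Step 2: $M\geq0$ if $a\leq a_0$.} Let $\chi:=1-\vartheta e/s$. As $\delta\leq s$, the first three terms of \eqref{B} add up to at most $\chi(s\alpha+\delta j)$. So, if $\chi\leq0$, then $B\leq0$ and $M\geq0$.

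Suppose that $\chi>0$, and let $\bar b:=1-a>b$. Since $e\geq s$, we have $\chi\leq1-\vartheta\leq1$. By \eqref{B} and \eqref{split},
\[
\frac{cB}b\leq\chi\Big[s\alpha+\delta j-s\beta\frac a{\bar b}-\eps e\Big]
=\chi\Big[\frac{\delta k_*(a)}{\bar b}-\eps\Big(e-\frac{e_1}2\Big)-\eps\,\frac{n+2s}4\,\frac a{\bar b}\Big]\leq\chi\,\frac{\delta k_*(a)}{\bar b}.
\]
By Lemma \ref{lem:k}$(i)$ and its starred version, the quotient $(Fk)(z)/(F_*k_*)(1-z)$ is increasing in $z$. It equals $\kappa$ at $z=b_0\leq\bar b$. Hence $\kappa F_*(a)k_*(a)\leq F(\bar b)k(\bar b)$. Using Lemma \ref{lem:k}$(ii)$ and \eqref{A}, we conclude that
\[
\kappa F_*\frac{cB}b\leq\delta a\,\chi\,\Theta(\bar b)\leq\delta a\,\Theta(b)=F\,\frac{(1-\vartheta)\delta k}b\leq F\,\frac{cA}b .
\]
This proves Step 2.

\emph{Step 3: conclusion.} Interchanging $(m,a)$ with $(n,b)$ replaces $\kappa$ by $1/\kappa$ and reverses the sign of the bracket. So Step 2 also shows that $M_*\geq0$ if $b\leq b_0$. We claim that
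\[
EM+\kappa'E_*M_*\geq\min\{E,\kappa'E_*\}\,(M+M_*).
\]
This is clear if $a\leq a_0$ and $b\leq b_0$. If $b>b_0$, then $a<a_0$, so $M\geq0$ and $E(b)\geq E(b_0)=\kappa'E_*(a_0)\geq\kappa'E_*(a)$, which gives the claim. The case $a>a_0$ is symmetric. Now $(ii)$ follows from \eqref{jac} and \eqref{sum}.
\end{proof}

\section{Simplicity of the zeros}\label{sec:simple}

\subsection{Fractional orders}

We begin with an identity for divergence form equations in two dimensions.

\begin{lemma}\label{lem:form}
On an oriented Riemannian surface, let $\rho>0$, $V$, and $Y$ be smooth functions such that $\dv(\rho\nabla V)=\dv(\rho\nabla Y)=0$ and $d\rho\wedge dY>0$. Then the $1$-form
\begin{equation}\label{omega}
\omega:=\frac{\frac12|\nabla V|^2\,dY-\langle\nabla V,\nabla Y\rangle\,dV}{|\nabla Y|^2}
\qquad\text{satisfies}\qquad d\omega\leq0\quad\text{and}\quad|\omega|=\frac{|\nabla V|^2}{2|\nabla Y|}.
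\end{equation}
\end{lemma}

\begin{proof}
The formula for $|\omega|$ is immediate. Locally, there is a function $Z$ with $dZ=\rho\,{*dY}$. Then $(Z,Y)$ are orthogonal coordinates with $|\nabla Z|=\rho|\nabla Y|$. In these coordinates,
\[
V_{YY}+(\rho^2V_Z)_Z=0,\qquad\omega=\tfrac12(\rho^2V_Z^2-V_Y^2)\,dY-V_YV_Z\,dZ .
\]
Therefore $d\omega=\big[\frac12(\rho^2V_Z^2)_Z+V_{YY}V_Z\big]dZ\wedge dY=-\rho\rho_ZV_Z^2\,dZ\wedge dY=-\rho V_Z^2\,d\rho\wedge dY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple} for $1/2\leq s<1$]
By Lemma \ref{lem:reg}, $u$ and $g:=\lambda|u|^{p-2}u$ are of class $C^1$. Suppose that $u(\theta_0)=u'(\theta_0)=0$. Interchanging $m$ and $n$ if necessary, we may assume that $\theta_0<\pi/2$. Let $\Phi,\Psi,Y,\rho$ be given by Proposition \ref{prop:pair} with $b_0:=\sin^2\theta_0$. On the equator, $\Psi$ is positive if $\theta_0=0$; otherwise its only zero is $\theta_0$, and this zero is simple.

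Let $U$ be as in Lemma \ref{lem:ext}, and set $V:=U/\Phi$ and $v:=u/\Phi$. Since $U$, $\Phi$, and $t^{2s}\Psi$ are invariant solutions of \eqref{ext}, we have $\dv(\rho\nabla V)=\dv(\rho\nabla Y)=0$ in the interior of $\cQ$. By Proposition \ref{prop:pair}$(ii)$, Lemma \ref{lem:form} applies. Moreover, $\{\log\rho,Y\}\leq C\sqrt{a+b}\,|\nabla Y|$ in $\{c\geq c_0\}$, so
\begin{equation}\label{grad}
|\nabla Y|\geq C^{-1}\sqrt{a+b}\qquad\text{in }\{c\geq c_0\}.
\end{equation}
Thus $\omega$ is smooth in $\cQ\cap\{0<t<1\}$, up to the sides $a=0$ and $b=0$.

Remove from $\cQ$ discs of small radius $r$ around its three vertices and around the point $z_0:=(\theta_0,0)$ of the equator. We apply Stokes' theorem to the part of the remaining region where $\tau>\tau_0$. The integral of $\omega$ over its boundary is nonpositive. We let $\tau_0\to0$ and then $r\to0$, and examine each piece of the boundary. Note that the integral of $t^{1-2s}$ over an arc of radius $r$ centered on the equator is $O(r^{2-2s})$.

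\emph{Step 1: the sides.} On $a=0$ and on $b=0$, the gradients of $V$ and $Y$ are tangent to the side, by symmetry. Hence $\omega=-\frac12|\nabla V|^2|\nabla Y|^{-2}dY$ there. By Proposition \ref{prop:pair}$(ii)$, $Y_b>0$ on $a=0$ and $Y_a<0$ on $b=0$. With the boundary orientation, $b$ decreases along the first side and $a$ increases along the second one. So $Y$ decreases along both, and their contribution is nonnegative.

\emph{Step 2: the vertex $t=1$.} Here $|\nabla V|\leq C\sqrt{a+b}$, by symmetry. By \eqref{grad}, $\omega$ is bounded, and the arc contributes $O(r)$.

\emph{Step 3: the vertex $b=1$, and the vertex $a=1$ if $\theta_0>0$.} By symmetry, it suffices to consider the first one. Write $(|x|,t)=r(\cos\varphi,\sin\varphi)$, so that $1-b=r^2$. By Lemma \ref{lem:ric}$(i)$, $E=r^{-2e_1+o(1)}$ and $F=r^{-2f_1+o(1)}$ tend to infinity, whereas $E_*$ and $F_*$ are smooth near $a=0$. Since $e_1-f_1=2s$, we have, for small $r$,
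\[
Y\geq t^{2s}r^{-3s},\qquad r\partial_r\log Y=2s-2e+2f+o(1)=-2s+o(1),\qquad\partial_\varphi\log Y\geq2s\cot\varphi .
\]
The last inequality holds because $\Psi/\Phi$ is nonincreasing in $a$ where it is positive. It follows that $|\nabla Y|\geq C^{-1}Y/t\geq C^{-1}t^{2s-1}r^{-3s}$. On the other hand, $U$ and $\nabla U$ are bounded by Lemma \ref{lem:ext}, $\Phi\geq1$, and $|\nabla\log\Phi|\leq C/r$. Hence $|\nabla V|\leq C/r$ and $|\omega|\leq Cr^{3s-2}t^{1-2s}$. The arc contributes $O(r^s)$.

\emph{Step 4: the point $z_0$.} Near $z_0$, the functions $\Phi$ and $\Psi$ are smooth in $(\theta,\tau)$ and even in $\tau$. If $\theta_0>0$, then
\[
t^{1-2s}(Y_\theta,Y_\tau)=h_0\big(\tau,\,2s(\theta-\theta_0)\big)+O(r^2),\qquad h_0:=(\Psi/\Phi)_\theta(z_0)>0 .
\]
If $\theta_0=0$, then $t^{1-2s}Y_\tau\to2s$. In both cases, $|\nabla Y|\geq C^{-1}r\,t^{2s-1}$ on the arc. Now we use the assumption on $u$. Since $u$, $u'$, and $g$ vanish at $\theta_0$, Lemma \ref{lem:ext} gives $V_\theta=O(r^{1/2})$ and $V_\tau=o(t^{2s-1})$. As $1/2\leq s<1$, we obtain $|\nabla V|^2=o(r^{2s-1})$. Hence $|\omega|=o(r^{2s-2})\,t^{1-2s}$, and the arc contributes $o(1)$.

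\emph{Step 5: the equator.} Let $J_r\subset(0,\pi/2)$ be the part of the equator that has not been removed. Uniformly on $J_r$, as $\tau\to0$,
\[
V_\theta\to v',\qquad t^{1-2s}V_\tau\to-\frac{d_0g}\Phi,\qquad Y_\theta=O(t^{2s}),\qquad t^{1-2s}Y_\tau\to\frac{2s\Psi}\Phi\neq0 .
\]
Therefore
\[
\omega(\partial_\theta)=-\frac{V_\tau V_\theta}{Y_\tau}+O(t^{2-2s})\longrightarrow\frac{d_0}{2s}\,\frac{g\,v'}\Psi=\frac{d_0\lambda}{2sp}\,H\,(|v|^p)',\qquad\text{where}\quad H:=\frac{\Phi^{p-1}}\Psi .
\]

Collecting the five steps, we get $\int_{J_r}H(|v|^p)'\,d\theta\leq o(1)$ as $r\to0$. We integrate by parts. The boundary terms $H|v|^p=|u|^p/(\Phi\Psi)$ tend to zero: at the vertices of Step 3 because $|\Phi\Psi|\to\infty$, and at $\theta_0$ because $|u|^p=O(r^2)$ and $|\Psi|\geq C^{-1}r$. Thus
\[
\int_{J_r}(-H')\,|v|^p\,d\theta\leq o(1).
\]
By Proposition \ref{prop:pair}$(i)$, $H'<0$ in $(0,\pi/2)\smallsetminus\{\theta_0\}$. Hence $v\equiv0$, that is, $u\equiv0$.
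\end{proof}

\begin{remark}\label{rem}
For $s<1/2$, the inequality $d\rho\wedge dY>0$ fails near a simple zero $z_0$ of $\Psi$. Indeed, the leading term of $\rho_\theta Y_\tau-\rho_\tau Y_\theta$ on the curve $Y=0$ is a positive multiple of $2s-1$. So small orders require a different argument.
\end{remark}

\subsection{Integer orders}

For $s\in\mathbb N$, we use the factorization in (P2) and the classical fact that inverting a coercive second order operator in one variable does not increase the number of sign changes \cite{Karlin}.

\begin{proof}[Proof of Theorem \ref{thm:simple} for $s\in\mathbb N$]
Let $u\not\equiv0$. By Lemma \ref{lem:reg}, $u\in C^{2s}(\SN)$. Set $u_0:=u$ and $u_j:=(-\Delta+c_j)u_{j-1}$, so that $u_s=\lambda|u|^{p-2}u$.

First, we show that $u$ has finitely many zeros in $[0,\pi/2]$. By the strong maximum principle, $u_j$ vanishes somewhere in every interval that contains three zeros of $u_{j-1}$. So, if the zeros of $u$ accumulate at $\theta_*$, then so do those of every $u_j$. The vector $\mathbf u:=(u_0,\ldots,u_{s-1})$ then satisfies
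\[
\mathbf u(\theta_*)=\mathbf u'(\theta_*)=0,\qquad|(h\mathbf u')'|\leq Ch|\mathbf u|,\qquad h:=\cos^{m-1}\theta\,\sin^{n-1}\theta .
\]
We integrate twice from $\theta_*$, using that $h$ is monotone near $\theta_*$ if this is an endpoint. This gives $\sup|\mathbf u|\leq Cr^2\sup|\mathbf u|$ on $\{|\theta-\theta_*|\leq r\}$. So $\mathbf u$ vanishes near $\theta_*$ and, by connectedness, everywhere. This is a contradiction.

Let $S(w)$ denote the number of sign changes of $w$ in $[0,\pi/2]$. At a point where $|u_{j-1}|$ attains its maximum over a nodal domain, $u_j$ has the same strict sign as $u_{j-1}$. Hence $S(u)\leq S(u_1)\leq\cdots\leq S(u_s)=S(u)$, and so $S(u_1)=S(u)<\infty$.

Choose one such maximum point in each nodal domain of $u$. The values of $u_1$ at these points change sign $S(u)$ times. Suppose that $u(\theta_0)=u'(\theta_0)=0$. Then each nodal domain adjacent to $\theta_0$ contains points arbitrarily close to $\theta_0$ at which $uu_1<0$. This follows from Hopf's lemma if $\theta_0\in(0,\pi/2)$, and from the strong maximum principle on $\SN$ if $\theta_0$ is an endpoint. Adding to our list one such point from each adjacent domain produces at least one more sign change. This contradicts $S(u_1)=S(u)$.
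\end{proof}

\section{A priori bounds}\label{sec:bound}

A solution with few zeros has constant sign on an interval of fixed length. We show that such an interval carries little energy, and then we spread this information over the sphere with a Pohozaev identity.

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Suppose that the claim is false. After rescaling, there is a sequence of solutions $(u,\lambda,p)$ of \eqref{E}, whose index we omit, with at most $\ell-1$ zeros, $\|u\|=1$, and $|u|_2\to0$. By (P3), $|u|_{2^*_s}\to0$. Since $\lambda|u|_p^p=1$, it follows that $\lambda\to\infty$. Passing to a subsequence and changing signs, we find an open interval $I\Subset(0,\pi/2)$ on which all these functions are positive. Fix $0\leq\psi\in C_c^\infty(I)$ that is positive on some interval $[\theta_1,\theta_2]$, and let $g:=\Ps u$.

\emph{Step 1: $\int\psi\,gu\to0$.} We have $\int\psi g=(u,\Ps\psi)\leq C|u|_p=C\lambda^{-1/p}$. Near the support of $\psi$, the sequence is bounded in the one-dimensional space $H^s$. As $s\geq1/2$, it is bounded there in $L^q$ for every $q<\infty$. Taking $q:=2^*_s+2$, Hölder's inequality gives
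\[
0\leq\int\psi\,gu\leq\Big(\int\psi g\Big)^{1-\frac1q}\Big(\lambda\int\psi\,u^{p-1+q}\Big)^{\frac1q}\leq C\lambda^{\frac{p+1-q}{pq}}\longrightarrow0 .
\]

\emph{Step 2: a positive commutator.} Let $X:=\varsigma(\theta)\partial_\theta$, where $\varsigma$ is smooth, $\varsigma=\tan\theta$ for $\theta\leq\theta_1$, and $\varsigma=-\cot\theta$ for $\theta\geq\theta_2$. This field is smooth on $\SN$, because it equals $-\nabla\log|x|$ and $-\nabla\log|y|$ in these two regions. In both of them,
\begin{equation}\label{div}
\varsigma'\geq1,\qquad\dv X=\varsigma'+\varsigma\,\big((n-1)\cot\theta-(m-1)\tan\theta\big)\leq\max\{m,n\}\,\varsigma'\leq(N-1)\varsigma'.
\end{equation}
Let $\mathcal A_p:=X+\frac1p\dv X$ and $\mathcal B_p:=\frac12(\Ps\mathcal A_p+\mathcal A_p^*\Ps)$. By Lemma \ref{lem:reg},
\[
(\mathcal B_pu,u)=(g,\mathcal A_pu)=\frac\lambda p\int_{\SN}\dv(|u|^pX)=0 .
\]
By (P1), $\mathcal B_p$ is a pseudodifferential operator of order $2s$. Its principal symbol at a unit vector $\eta$ is
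\[
s\,\langle\nabla_\eta X,\eta\rangle-\big(\tfrac12-\tfrac1p\big)\dv X .
\]
If $\eta$ is normal to the orbit, then $\langle\nabla_\eta X,\eta\rangle=\varsigma'$. This also holds on the singular orbits, by continuity along normal geodesics. Since $0\leq\frac12-\frac1p\leq\frac sN$, it follows from \eqref{div} that the symbol is at least $s/N$ on the compact set
\[
\Sigma:=\{\text{unit vectors normal to an orbit on which }\psi=0\}.
\]

Let $\Omega_i$ be the vector fields given by a basis of the Lie algebra of $G$, and let $\mathcal D:=\psi\Ps-(1-\Delta)^{s-1}\sum_i\Omega_i^2$. This operator has order $2s$. Its principal symbol is nonnegative and, on unit vectors, it vanishes exactly on $\Sigma$. So there is $C_0>0$ such that $\mathcal B_p+C_0\mathcal D$ has positive principal symbol for $p=2$ and $p=2^*_s$. Gårding's inequality \cite{Taylor} applies for these two values of $p$. As $\mathcal B_p$ is affine in $1/p$, it holds uniformly for $p\in[2,2^*_s]$. Since $\Omega_iu=0$, we obtain
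\[
1=\|u\|^2\leq C\big((\mathcal B_p+C_0\mathcal D)u,u\big)+C|u|_2^2=CC_0\int\psi\,gu+C|u|_2^2\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\section{Existence results}\label{sec:exist}

Let $\cO_\ell$ be the set of functions $u\in C^1(\SN)^G$ that are positive at $\theta=0$, satisfy $|u|+|\nabla u|>0$ on $\SN$, and have exactly $\ell-1$ zeros in $(0,\pi/2)$. These functions have exactly $\ell$ nodal domains, because the orbits are connected. The sets $\pm\cO_\ell$, $\ell\in\mathbb N$, are open and pairwise disjoint, and their union consists of all invariant functions with $|u|+|\nabla u|>0$. Hence Theorem \ref{thm:simple} implies that
\begin{equation}\label{nob}
\text{every nontrivial solution of \eqref{E} lies in one of the sets }\pm\cO_\ell,\text{ and on the boundary of none.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w\in\cO_\ell$ solve \eqref{E} with $|w|_2=1$. By Proposition \ref{prop:bound}, $\|w\|$ and $|w|_p$ lie between two positive constants. Since $\lambda=\|w\|^2/|w|_p^p$, Lemma \ref{lem:reg} gives $C_1>1$, independent of $p\in[2,2_s^*]$, such that
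\begin{equation}\label{unif}
C_1^{-1}<\lambda<C_1\qquad\text{and}\qquad\|w\|_{C^1}<C_1 .
\end{equation}
Define
\[
\mathcal U:=\{u\in\cO_\ell:|u|_2>C_1^{-1},\ \|u\|_{C^1}<C_1^2\},\qquad T_p(u):=\frac{K(|u|^{p-2}u)}{|u|_2^{p-1}} .
\]
On $[2,2^*_s]\times\overline{\mathcal U}$, the map $(p,u)\mapsto|u|^{p-2}u$ is continuous into $C^0$ and bounded in $C^1$. The operator $K$ is bounded on $C^0$ and compact on $C^1$. So $(T_p)$ is a compact homotopy in $C^1(\SN)^G$.

If $u\in\overline{\mathcal U}$ is a fixed point of $T_p$, then $w:=u/|u|_2$ solves \eqref{E} with $\lambda=1/|u|_2$. By \eqref{nob} and \eqref{unif}, $u\in\mathcal U$. Therefore the Leray--Schauder degree $\deg(\mathrm{Id}-T_p,\mathcal U,0)$ is well defined and does not depend on $p$.

By (P4), the only fixed point of $T_2$ in $\mathcal U$ is $\phi_{\ell-1}/\Lambda_{\ell-1}$. The derivative of $T_2$ at this point is
\[
w\longmapsto\Lambda_{\ell-1}Kw-(w,\phi_{\ell-1})\,\phi_{\ell-1}.
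\]
Its nonzero eigenvalues are $\Lambda_{\ell-1}/\Lambda_i$, $i\neq\ell-1$. They are simple and different from $1$, and exactly $\ell-1$ of them are larger than $1$. So the degree is $(-1)^{\ell-1}$. Hence \eqref{E} has a solution $w\in\cO_\ell$ for every $p\in[2,2^*_s]$ and some $\lambda>0$. If $p>2$, then $\lambda^{1/(p-2)}w$ solves $\Ps u=|u|^{p-2}u$. This proves that $\mathcal S_\ell\neq\emptyset$.

Now fix $p\in(2,2_s^*]$. By \eqref{nob}, $\mathcal S_\ell$ is the set of solutions in $\pm\cO_\ell$. This gives $(i)$ and the second part of $(ii)$. If $u\in\mathcal S_\ell$, then \eqref{unif} applies to $w=\pm u/|u|_2$ with $\lambda=|u|_2^{p-2}$, so $\mathcal S_\ell$ is bounded in $H^s(\SN)$. Next, by Sobolev's inequality, the nontrivial solutions stay away from zero in $L^p$. So, by Lemma \ref{lem:reg}, the nontrivial invariant solutions with $\|u\|\leq C$ form a compact subset of $C^1(\SN)$. This set is covered by the disjoint open sets $\pm\cO_j$. Hence it meets only finitely many of them, and each intersection is compact. This completes the proof of $(ii)$ and $(iii)$.
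\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RN}]
Let $u\in\mathcal S_\ell$, and let $\sigma$ be the stereographic projection from the south pole, which lies on $\{0\}\times\mathbb S^{n-1}$. By conformal covariance (see \cite[Section 2]{CFS25} and \cite[Section 2]{CFS21}),
\[
v(z):=\Big(\frac2{1+|z|^2}\Big)^{\frac{N-2s}2}u(\sigma^{-1}(z))
\]
is a finite energy solution in $\R^N$. By Theorem \ref{thm:simple}, $u$ does not vanish at the south pole, and removing this point does not disconnect the nodal domain that contains it. The claims now follow from Theorem \ref{thm:main}$(i)$.
\end{proof}

\appendix

\section{On the logarithmic derivatives of the potentials}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:ric}]
By \eqref{Fgamma}, $F$ solves the hypergeometric equation
\[
b(1-b)F''+\big[\tfrac n2-(\mu+\tfrac32)b\big]F'=\tfrac14\mu(\mu+1)F,
\]
and $\mu+\frac12=\frac n2+f_1$. Hence
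\[
f_0=\frac{\mu(\mu+1)}{2n}=\frac{(m+n-2s)^2-1}{8n}=f_1+\frac{(m-n-2s)^2-1}{8n}\geq f_1-\frac1{16},
\]
and substituting $F'=fF/(1-b)$ gives \eqref{ric}. The same formulas hold for $e$, $e_0:=e(0)$, and $e_1$, with $-s$ in place of $s$.

$(i)$ We give the argument for $f$; the one for $e$ is identical. Write \eqref{ric} as
\begin{equation}\label{ric2}
bf'=\tfrac n2(f_0-f)+\tfrac b{1-b}\,f(f_1-f).
\end{equation}
If $f_0=f_1$, then $(f-f_1)^2$ is nonincreasing and vanishes at $0$, so $f\equiv f_1$. Let $f_0\neq f_1$. Then $f$ never reaches $f_1$, because at the first such point $f'$ would have the sign of $f_0-f_1$. Differentiating \eqref{ric2}, we find that $(1+\frac n2)f'(0)=f_0(f_1-f_0)$, and that $bf''=f(f_1-f)/(1-b)^2$ at any zero of $f'$. Both quantities have the sign of $f_1-f_0$, so $f'$ keeps this sign in $[0,1)$. Thus $f$ is monotone and lies between $f_0$ and $f_1$. If $L>0$ is its limit at $1$, then $(1-b)f'\to L(f_1-L)$. As $f$ is bounded, $L=f_1$.

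$(ii)$ We have $e_0-f_0=s(m+n)/n>s$. At a point where $e=f+s$, subtracting the two Riccati equations gives
\[
b(1-b)(e-f)'=\tfrac n2(1-b)\,\tfrac{sm}n+b\,s(f_1+s)=\tfrac{sm}2>0 .
\]
So $e-f$ never reaches the value $s$.

$(iii)$ By \eqref{Fgamma}, $2bF_\gamma'=\gamma(F_{\gamma+1}-F_\gamma)$. For $b>0$, the function $\gamma\mapsto\log F_\gamma(b)$ is strictly convex, by Hölder's inequality. Hence $F_{\nu+1}/F_\nu>F_{\mu+1}/F_\mu$, that is, $e/\nu>f/\mu$.
\end{proof}

\end{document}
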